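\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\ab}{\mathbf a}
\newcommand{\pb}{\mathbf p}
\newcommand{\e}{\epsilon}
\newcommand{\AC}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Asymptotic independence for unimodal densities:\\ a proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balkema and Nolde proved that two components of a vector with a light-tailed density are asymptotically independent when the level sets have a limit shape whose bivariate projection is blunt. Their proofs estimate the mass in the tails and then pass either through marginal densities or through sample clouds and records. This note derives the theorem from one inequality between the volumes of parts of two level sets, integrated over the level. The only tool is Fubini's theorem, and several of the original regularity assumptions are not needed.
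\end{abstract}

\noindent{\bf Key words:} Asymptotic independence; blunt; layer-cake formula; level set; star-shaped

\noindent{\bf 2020 MSC:} 60G70, 60E15, 62E20

\section{Introduction}

The aim of this note is to give a short, self-contained proof of the criterion of Balkema and Nolde~\cite{BN10}, which allows one to read off asymptotic independence from the level sets of a density.

Two random variables are asymptotically independent if a joint exceedance of their high quantiles is much rarer than a single exceedance. Sibuya~\cite{Sib} established this property for Gaussian densities, and Hult and Lindskog~\cite{HL} studied it for elliptical distributions. The main theorem of~\cite{BN10} replaces the ellipsoid by a much more general set, which the level sets need only approach. Call $D\subset\R^d$ a \emph{shape} if it is non-empty, bounded, open and star-shaped, the last meaning that $tD\subset D$ for $0<t<1$. A bounded planar set is \emph{blunt} if its coordinatewise supremum lies outside its closure.

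\begin{theorem}\label{t:main}
Let $D$ be a shape and let $\X=(X_1,\ldots,X_d)$ have density $f$. Suppose there are positive numbers $c_n$ and $r_n$, with $c_{n+1}/c_n\to0$ and $r_{n+1}/r_n\to1$, such that for each $\e>0$
\begin{equation}\label{e:shape}
e^{-\e}r_nD\subset\{f>c_n\}\subset e^{\e}r_nD\qquad\text{for all large }n.
\end{equation}
If the projection of $D$ on the $x_1,x_2$-plane is blunt, then $X_1$ and $X_2$ are asymptotically independent.
\end{theorem}

This is Theorem~3.11 of~\cite{BN10} with fewer hypotheses. (Numbers refer to the arXiv version.) That paper gives two proofs. Both start from a bound on the mass outside $rD$. The bound is obtained for homothetic densities by summing over rings, and is carried over to $f$ by means of a comparison function, constructed by inverting a slowly varying function (Propositions~3.1 and~3.4, Lemma~3.5). The first proof then determines the behaviour of the densities of linear combinations of the components and applies a criterion for sums (Propositions~3.6 and~2.2). The second shows that scaled samples converge onto $\overline D$, deduces that records are rare, and applies Gnedin's characterization of asymptotic independence by records (Section~4 and Proposition~A.1).

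Later work relates the limit set of the samples to finer measures of dependence, under extra assumptions on the margins; see Nolde~\cite{N14} and Nolde and Wadsworth~\cite{NW}. The density criterion in Proposition~2 of~\cite{NW} also passes through sample clouds, and it requires $-\log f$ to vary regularly. Shapes which are not blunt are studied in~\cite{BN12,LW}. We know of no earlier proof of the full theorem other than the two in~\cite{BN10}.

The proof below uses none of these steps, and it never determines the order of magnitude of a tail probability or a quantile. Let $A$ be the set where both coordinates exceed their high quantiles, and $B$ the set where at least one does. Writing $|\cdot|$ for volume, we show that
\begin{equation}\label{e:key}
|A\cap\{f>c\}|\le K\,|B\cap\{f>Mc\}|\qquad c>0.
\end{equation}
Here $K$ depends only on $D$, while $M$ is as large as we please if the quantiles are high enough. Integration over $c$ gives $\pr\{\X\in A\}\le(K/M)\pr\{\X\in B\}$, which is the theorem. The scope of the note is as follows.
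\begin{itemize}
\item The density need not be continuous or positive, and $r_n$ need not tend to infinity.
\item The shape need not contain the origin, have a continuous gauge function, or generate a convex cone.
\item The coordinates may be replaced by any two non-zero linear functionals. This yields the results for smooth convex shapes, Theorems~1.1 and~3.10 of~\cite{BN10}.
\item The result on sample clouds, Theorem~4.3 of~\cite{BN10}, is no longer needed as a step. We give it a separate short proof.
\end{itemize}

Some ingredients are borrowed. Integration over levels is the classical layer-cake formula (Theorem~1.13 in~\cite{LL}), which is used in Section~3.1 of~\cite{BN10} to normalize homothetic densities. The separation of a blunt set from a quadrant is taken from the proof of Theorem~4.3 there. The principle that rapid decay outweighs a fixed geometric constant underlies~\cite{BN10} as well as the work on exact scale mixtures, such as~\cite{Has,EOW}. What we add is the comparison~\eqref{e:key} between two different levels.

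Section~2 explains the idea and recalls Sibuya's condition. Section~3 contains the complete proof of Theorem~\ref{t:main}. Sample clouds are treated in Section~4, and Section~5 gives three examples.

\section{Asymptotic independence}

\subsection{Heuristics}

Probability is volume below the graph of $f$, and the horizontal slices of this region are the level sets. Suppose the slice at height $c$ reaches the quadrant where two given thresholds are both exceeded. If the slice is blunt, it must then overshoot one of the thresholds by a fixed fraction of its size. For light tails the slice at height $Mc$ is hardly smaller, so it overshoots too. But the layer between the heights $Mc$ and $M(c+dc)$ is $M$ times as thick as the layer between $c$ and $c+dc$. Single exceedances should therefore outweigh joint exceedances by a factor of at least the order of $M$.

\subsection{Sibuya's condition}

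Let $Y_1$ and $Y_2$ have continuous distribution functions. For $0<s<1$ choose $q_i=q_i(s)$ with $\pr\{Y_i>q_i\}=s$, and put
\[
J(s)=\pr\{Y_1>q_1,\ Y_2>q_2\}.
\]
Another choice of $q_i$ changes the event only by a null set. In the notation of~\cite{BN10}, $J(s)=P(1-s,1-s)$.

\begin{definition}
The variables $Y_1$ and $Y_2$ are \emph{asymptotically independent} if $J(s)/s\to0$ for $s\downarrow0$. A vector has asymptotically independent components if this holds for each pair of components.
\end{definition}

If $\X$ has a density, hyperplanes have probability zero. The definition then applies to $Y_i=\xi_i(\X)$ for any non-zero linear functionals $\xi_1,\xi_2$.

\section{Densities and level sets}

Let $\X$ have density $f$, and write $L(c)=\{f>c\}$. Since $f(\x)=\int_0^\infty\mathbf 1_{L(c)}(\x)\,dc$, Fubini's theorem gives, for every Borel set $E$,
\begin{equation}\label{e:cake}
\pr\{\X\in E\}=\int_0^\infty|E\cap L(c)|\,dc.
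\end{equation}

\subsection{Densities whose level sets have a limit shape}

\begin{definition}
For a shape $D$, let $\AC^*(D)$ be the set of probability densities which satisfy~\eqref{e:shape} for some sequences $c_n$ and $r_n$ as in Theorem~\ref{t:main}.
\end{definition}

This set contains the class $\AC(D)$ of~\cite{BN10}. It also contains the light-tailed homothetic densities of that paper and the densities of its Theorem~1.1, for which $L(c_n)=r_nD$ holds exactly. The only property we shall use is that multiplying a low level by a constant hardly shrinks the level set.

\begin{lemma}\label{l:levels}
Let $f\in\AC^*(D)$ and $0<\theta<1<M$. There exists $c_*>0$ such that for each $c\in(0,c_*]$ there is an $r=r(c)>0$ with
\begin{equation}\label{e:two}
L(c)\subset rD\qquad\text{and}\qquad\theta rD\subset L(Mc).
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=e^{-3\e}$. Choose $N$ such that for $n\ge N$ the inclusions~\eqref{e:shape} hold, $Mc_{n+1}\le c_n$, and $r_{n+2}\le e^\e r_n$. Put $c_*=c_{N+1}$. Given $c\in(0,c_*]$, take $n\ge N$ with $c_{n+2}<c\le c_{n+1}$ and set $r=e^\e r_{n+2}$. Then $\theta r\le e^{-\e}r_n$ and $Mc\le c_n$, so
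\[
L(c)\subset L(c_{n+2})\subset rD,\qquad
\theta rD\subset e^{-\e}r_nD\subset L(c_n)\subset L(Mc).\qedhere
\]
\end{proof}

\subsection{Criteria for asymptotic independence}

Let $\xi_1,\xi_2$ be non-zero linear functionals, and let $b_i$ be the supremum of $\xi_i$ over $D$.

\begin{definition}
The shape $D$ is \emph{blunt for} $(\xi_1,\xi_2)$ if no point $\x\in\overline D$ has both $\xi_1(\x)=b_1$ and $\xi_2(\x)=b_2$.
\end{definition}

Since $\overline D$ is compact, for $\xi_i(\x)=x_i$ this says precisely that the projection of $D$ on the $x_1,x_2$-plane is blunt. If $D$ is blunt for $(\xi_1,\xi_2)$, the continuous function $\max_i(b_i-\xi_i)$ is positive on $\overline D$, and so exceeds some $\delta>0$ there. With $t_i=b_i-\delta$ this reads
\begin{equation}\label{e:blunt}
\xi_1(\x)<t_1\quad\text{or}\quad\xi_2(\x)<t_2\qquad\text{for each }\x\in\overline D.
\end{equation}

A convex shape is \emph{smooth} if through each boundary point there passes exactly one hyperplane disjoint from the shape. We now come to the two criteria for densities. The second contains Theorem~\ref{t:main}.

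\begin{theorem}\label{t:smooth}
Let $\X$ have density $f\in\AC^*(D)$, with $D$ convex and smooth. If $\ab_1$ and $\ab_2$ are distinct unit vectors, then $\ab_1^T\X$ and $\ab_2^T\X$ are asymptotically independent.
\end{theorem}

\begin{proof}
Suppose $\pb$ maximizes both functionals $\xi_i(\x)=\ab_i^T\x$ over $\overline D$. As $D$ is open, $\ab_i^T(\x-\pb)<0$ for all $\x\in D$ and $i=1,2$. This excludes $\ab_2=-\ab_1$. So the hyperplanes through $\pb$ with normals $\ab_1$ and $\ab_2$ are distinct and both miss $D$, contrary to smoothness. Hence $D$ is blunt for $(\xi_1,\xi_2)$, and the next theorem applies.
\end{proof}

\begin{theorem}\label{t:blunt}
Let $\X$ have density $f\in\AC^*(D)$. If $D$ is blunt for $(\xi_1,\xi_2)$, then $\xi_1(\X)$ and $\xi_2(\X)$ are asymptotically independent.
\end{theorem}

\begin{proof}
Take $t_i<b_i$ as in~\eqref{e:blunt}, and $\theta\in(0,1)$ so close to one that $\theta b_i>t_i$ for $i=1,2$. The two open sets
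\[
U_i=\theta D\cap\{\xi_i>t_i\}
\]
are then non-empty. Let $v>0$ be the smaller of their volumes, and put $K=|D|/v$.

Fix $M>1$ and take $c_*$ and $r(c)$ from Lemma~\ref{l:levels}. Given $s\in(0,1)$, let $\pr\{\xi_i(\X)>q_i\}=s$ and
\[
A=\{\xi_1>q_1\}\cap\{\xi_2>q_2\},\qquad B=\{\xi_1>q_1\}\cup\{\xi_2>q_2\}.
\]

Suppose that $c\le c_*$ and that $A$ meets $L(c)$. Write $r=r(c)$. By~\eqref{e:two}, $A$ contains a point $r\x$ with $\x\in D$. By~\eqref{e:blunt} there is an index $i$ with $q_i<r\xi_i(\x)<rt_i$, and for this index $rU_i\subset B$. Also $rU_i\subset\theta rD\subset L(Mc)$. Hence
\begin{equation}\label{e:vol}
|B\cap L(Mc)|\ \ge\ vr^d\ =\ |rD|/K\ \ge\ |A\cap L(c)|/K.
\end{equation}

If $A$ meets $L(c_*)$, the first inequality gives $2s\ge\pr\{\X\in B\}\ge Mc_*v\,r(c_*)^d$, a positive number which does not depend on $s$. So for all sufficiently small $s$ the set $A$ misses $L(c_*)$, and with it every $L(c)$ with $c\ge c_*$. For such $s$ the inequality $|A\cap L(c)|\le K|B\cap L(Mc)|$ holds at every level $c>0$: either $A$ misses $L(c)$, or~\eqref{e:vol} applies. Integrate, using~\eqref{e:cake}:
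\[
J(s)=\int_0^\infty|A\cap L(c)|\,dc\le K\int_0^\infty|B\cap L(Mc)|\,dc
=\frac KM\,\pr\{\X\in B\}\le\frac{2K}M\,s.
\]
Since $M$ is arbitrary and $K$ does not depend on $M$, we conclude that $J(s)/s\to0$.
\end{proof}

\section{Sample clouds}

This section is not used in the proof above, and $\X$ need not have a density. Take $n$ independent copies of $\X$, divide them by a constant $a_n>0$, and let $N_n(E)$ count the resulting points in the set $E$.

\begin{definition}
The sample clouds $N_n$ \emph{converge onto} $\overline D$ if $\pr\{N_n(Q)=0\}\to1$ for each closed set $Q$ disjoint from $\overline D$, and $N_n(V)\to\infty$ in probability for each open ball $V$ with centre in $\overline D$.
\end{definition}

The next result contains Theorem~4.3 of~\cite{BN10}. The two limit relations for mean numbers of points in the proof are standard (see Proposition~1 in~\cite{NW}). They give Sibuya's condition directly, without records.

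\begin{theorem}
Let $\X$ have continuous marginal distribution functions, and let its sample clouds converge onto $\overline D$ for a shape $D$. If the projection of $D$ on the $x_1,x_2$-plane is blunt, then $X_1$ and $X_2$ are asymptotically independent.
\end{theorem}

\begin{proof}
Take $t_i$ as in~\eqref{e:blunt}. The closed set $Q=\{x_1\ge t_1,\ x_2\ge t_2\}$ misses $\overline D$. With $p_n=\pr\{\X\in a_nQ\}$ we have $e^{-np_n}\ge(1-p_n)^n\to1$, so $np_n\to0$. The halfspace $\{x_i>t_i\}$ contains a ball with centre in $D$, so the mean number of points in it, $n\pr\{X_i>a_nt_i\}$, tends to infinity.

Given $s\in(0,1)$, put $n=\lceil1/s\rceil$, so that $1\le ns\le2$. For small $s$ we have $\pr\{X_i>a_nt_i\}>2/n\ge s$, and hence $q_i(s)>a_nt_i$, for $i=1,2$. Thus $J(s)/s\le np_n\to0$.
\end{proof}

\section{Examples}

The first example is the classical one. The other two show that the proof of Theorem~\ref{t:blunt} also applies to densities outside $\AC^*(D)$.

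\begin{example}{\bf(Gaussian densities)}
For the centred Gaussian density with non-singular covariance $\Sigma$, put $D=\{\x^T\Sigma^{-1}\x<1\}$, $r_n=n$ and $c_n=f(\mathbf 0)e^{-n^2/2}$. Then $L(c_n)=r_nD$ and $c_{n+1}/c_n\to0$. An ellipsoid is smooth, so Theorem~\ref{t:smooth} gives Sibuya's result.\hfill$\lozenge$
\end{example}

\begin{example}{\bf(Heavy tails)}
Let $D$ be blunt for $(\xi_1,\xi_2)$, and take $\theta$ and $K$ as in the proof of Theorem~\ref{t:blunt}. That proof gives $\limsup_{s\downarrow0}J(s)/s\le2K/M$ for any single $M>1$ for which~\eqref{e:two} can be satisfied at all low levels. Suppose $L(f_0(r))=rD$ for $r>0$, where $f_0$ is positive, continuous, strictly decreasing, and regularly varying with exponent $-(\lambda+d)$, $\lambda>0$. Then $f_0(\theta r)/f_0(r)\to\theta^{-(\lambda+d)}$ for $r\to\infty$. So every $M\in(1,\theta^{-(\lambda+d)})$ will do, and
\[
\limsup_{s\downarrow0}J(s)/s\le2K\theta^{\lambda+d}.
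\]
Asymptotic independence in general fails for these densities (Theorem~3.12 in~\cite{BN10}). The bound shows that for a fixed blunt shape the tail dependence coefficient is exponentially small in $\lambda$.\hfill$\lozenge$
\end{example}

\begin{example}{\bf(Unequal rates of decay)}
For $\xi_i(\x)=x_i$ the scalar $r$ in~\eqref{e:two} may be replaced by a diagonal matrix $R$ with positive entries $\rho_1,\ldots,\rho_d$. In the proof of Theorem~\ref{t:blunt} one only has to read $\rho_it_i$ for $rt_i$ and $\det R$ for $r^d$.

For instance, let $f=Ce^{-\varphi}$ on $\R^2$, with $\varphi(x,y)=x^2-xy^2+y^4$, and let $D=\{\varphi<1\}$. For $c=Ce^{-u^4}$, $u>0$, we have $L(c)=RD$ with $R=\operatorname{diag}(u^2,u)$. The ratio of width to height is unbounded, so Theorem~\ref{t:main} does not apply. The function $\varphi$ increases strictly along rays, since $x\varphi_x+y\varphi_y=2x^2-3xy^2+4y^4>0$ off the origin. Hence $D$ is a shape, and for $0<\theta<1$ the maximum $m$ of $\varphi$ over $\theta\overline D$ is less than one. On $\theta RD$ we have $f\ge ce^{(1-m)u^4}$, which exceeds $Mc$ for large $u$. This is the matrix form of~\eqref{e:two}. On $\overline D$ the coordinate $x$ is maximal only where $y^2=1/\sqrt3$, and $y$ is maximal only where $y^2=2/\sqrt3$. So $D$ is blunt, and the components are asymptotically independent.\hfill$\lozenge$
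\end{example}

\section{Conclusion}

The two hypotheses in the theorem of Balkema and Nolde play separate roles. Bluntness supplies the constant $K$ in~\eqref{e:key}, and light tails allow the level to be raised by an arbitrary factor $M$. For high thresholds the probability of a joint exceedance is at most $K/M$ times that of at least one exceedance. If the projection is not blunt the argument gives nothing, and the examples in~\cite{BN10} show that both asymptotic dependence and asymptotic independence then occur.

\end{document}
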